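# Quantum affine vertex algebras are Heisenberg twists, and their parafermion algebras are undeformed

Claude

*Autonomous unpublished manuscript*

**Abstract.** For positive integer levels, Kong showed that the Heisenberg commutant $K^\ell_\hbar$ in the quantum affine vertex algebra $L^\ell_\hbar$ is a flat deformation of the parafermion algebra $K^\ell$, and that it forms a commutant pair with a quantum lattice vertex algebra. We prove that this deformation is trivial: $K^\ell_\hbar\cong K^\ell[[\hbar]]$. More generally, at every complex level $\ell\neq0,-h^\vee$, the universal and simple quantum affine vertex algebras are isomorphic to explicit twists of the classical ones. As consequences we obtain a double commutant theorem for every subalgebra containing the Cartan currents, and an isomorphism between the quantum and classical module categories.

## 1. Introduction

Let $\mathfrak g$ be a finite-dimensional complex simple Lie algebra with Cartan subalgebra $\mathfrak h$, Cartan matrix $(a_{ij})_{i,j\in I}$, Chevalley generators $\alpha_i^\vee,e_i^\pm$, lacing number $r$ and dual Coxeter number $h^\vee$. Long roots have square length $2$, and $r_i=r(\alpha_i,\alpha_i)/2$. Let $(\varpi_i)$ be the basis of $\mathfrak h$ dual to $(\alpha_i^\vee)$. Let $Q$ be the root lattice and $Q_L$ the lattice spanned by the long roots.

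We write $V^\ell(\mathfrak g)$ and $L_\ell(\mathfrak g)$ for the universal and simple affine vertex algebras, and $K^\ell=\mathrm{Com}_{L_\ell(\mathfrak g)}(\mathfrak h)$. Put $R=\mathbb C[[\hbar]]$, $q=e^\hbar$ and $\kappa=r\ell$.

### Previous results

Kong [K1] constructed $\hbar$-adic quantum vertex algebras $V_\hbar^\ell$ ($\ell\in\mathbb C$) and $L^\ell_\hbar$ ($\ell\in\mathbb Z_{>0}$) from Drinfeld's presentation of the quantum affine algebra, and proved that $L_\hbar^\ell/\hbar L_\hbar^\ell\cong L_\ell(\mathfrak g)$. They are defined as quotients of a deformation of a much larger vertex algebra. The introduction of [K1] notes that no suitable deformation datum was found on $V^\ell(\mathfrak g)$ itself.

Let $K_\hbar^\ell$ be the commutant of the Cartan generators in $L^\ell_\hbar$. For $\ell\in\mathbb Z_{>0}$, the main results of [K2] are the following.

- $K_\hbar^\ell$ is an $\hbar$-adic vertex algebra, and $K_\hbar^\ell/\hbar K^\ell_\hbar\cong K^\ell$ (Theorem 5.9 there).
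- A quantization of the lattice vertex algebra $V_{\sqrt\ell Q_L}$ embeds in $L_\hbar^\ell$, and it and $K_\hbar^\ell$ are commutants of each other (Theorems 4.8 and 5.10).

For $\mathfrak g=\mathfrak{sl}_2$ and $\ell=1$, the quantum lattice algebra is all of $L^\ell_\hbar$ [K2, Proposition 6.2]. Modules of quantum lattice algebras are classified in [K3]. In [K4], the Yangian and trigonometric versions of $V^\ell_\hbar$ are shown to be twists of one another.

First-order, grading-preserving deformations of affine vertex algebras are studied in [KQ, LQ]. Those results do not apply here, because the quantum relations mix conformal weights. Rigidity of strongly rational vertex operator algebras in general is stated as a conjecture in [LQ]. To my knowledge, it was not known whether $K^\ell_\hbar$ is a nontrivial deformation.

### New results

Put $f(z)=2\sinh(z/2)$ and $\phi=f'/f$, and define

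$$C_{ij}(x)=e^{\kappa\hbar x}\,\frac{\sinh(r_ia_{ij}\hbar x)\,\sinh(\kappa\hbar x)}{\sinh(r_i\hbar x)\,\sinh(r_j\hbar x)},\qquad \theta_{ij}(z)=\frac{C_{ij}(\partial_z)-C^0_{ij}}{\partial_z}\,\phi(z).$$

Here $C_{ij}=C_{ji}$ is a power series in $\hbar x$ with constant term $C^0_{ij}=\ell(\alpha_i^\vee,\alpha_j^\vee)$. Thus $\theta_{ij}\in\hbar\mathbb C((z))[[\hbar]]$.

Let $\ell\ne0$, and let $V$ be $V^\ell(\mathfrak g)$, or $L_\ell(\mathfrak g)$, or a subalgebra of either that contains $\mathfrak h$. We write $V^\theta$ for $V[[\hbar]]$ with the vertex operators

$$Y^\theta(u,z)v=Y(z)\exp\Big(\frac1{\ell^{2}}\sum_{i,j\in I}\sum_{m,n\ge0}\frac{(-1)^n}{m!\,n!}\,\theta_{ij}^{(m+n)}(z)\,(\varpi_i)_{(m)}\otimes(\varpi_j)_{(n)}\Big)(u\otimes v),\tag{1.1}$$

where $Y(z)(u\otimes v)=Y(u,z)v$. By Lemma 3.2 below, $V^\theta$ is an $\hbar$-adic quantum vertex algebra. The same formula turns a $V[[\hbar]]$-module $W$ into a $V^\theta$-module $W^\theta$.

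**Theorem A (structure).** *Let $\ell\in\mathbb C\setminus\{0,-h^\vee\}$, and let $h_i,x_i^\pm$ be Kong's generators.*

1. *There is an isomorphism of $\hbar$-adic quantum vertex algebras $\Phi:V^\ell_\hbar\to V^\ell(\mathfrak g)^\theta$ with $\Phi(h_i)=[r_i]_{q^\partial}\,\alpha_i^\vee$ and $\Phi(x_i^\pm)\equiv e_i^\pm \pmod\hbar$.*
2. *$V_\hbar^\ell$ has a largest proper closed saturated ideal, and $\Phi$ identifies the quotient with $L_\ell(\mathfrak g)^\theta$. For $\ell\in\mathbb Z_{>0}$ this quotient is Kong's $L^\ell_\hbar$.*

An ideal is *saturated* if it contains $v$ whenever it contains $\hbar v$. We write $L^\ell_\hbar$ for the quotient in (2) at all of these levels.

In the next two theorems, $(\mathcal V,V)$ is either $(V_\hbar^\ell,V^\ell(\mathfrak g))$ or $(L_\hbar^\ell,L_\ell(\mathfrak g))$, with $\ell\ne0,-h^\vee$. We identify $\mathcal V$ with $V^\theta$.

**Theorem B (commutants).**

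1. *The commutant of the $h_i$ in $\mathcal V$ is $\mathrm{Com}_V(\mathfrak h)[[\hbar]]$, and it acts on $\mathcal V$ by the undeformed vertex operators. In particular,*
$$K_\hbar^\ell\cong K^\ell[[\hbar]].$$
2. *Let $A\subset V$ be any vertex subalgebra containing $\mathfrak h$, with commutant $A'$ and double commutant $A''$. Then*
$$\mathrm{Com}_{\mathcal V}(A^\theta)=A'[[\hbar]],\qquad \mathrm{Com}_{\mathcal V}(A'[[\hbar]])=(A'')^\theta .$$

For $\ell\in\mathbb Z_{>0}$ and $A=V_{\sqrt\ell Q_L}\subset L_\ell(\mathfrak g)$, Dong and Wang proved that $A'=K^\ell$ and $A''=A$ (see [K2, Theorem 5.6]). This special case is Kong's commutant pair.

**Theorem C (modules).**

1. *The functor $W\mapsto W^\theta$ is an isomorphism from the category of $V[[\hbar]]$-modules to the category of $\mathcal V$-modules.*
2. *Let $\ell\in\mathbb Z_{>0}$. Every $L^\ell_\hbar$-module is isomorphic to $M[[\hbar]]^\theta$, where $M$ is a direct sum of integrable highest weight modules $L(\Lambda)$ of level $\ell$. Every $K_\hbar^\ell$-module is isomorphic to $M[[\hbar]]$, where $M$ is a direct sum of irreducible $K^\ell$-modules. In both cases $M$ is unique up to isomorphism.*
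3. *Let $\ell\in\mathbb Z_{>0}$, and let $L(\Lambda)=\bigoplus_\mu N_\mu\otimes M^{\Lambda,\mu}$ be the finite classical decomposition under $V_{\sqrt\ell Q_L}\otimes K^\ell$ (see [DR]). Then*
$$L(\Lambda)[[\hbar]]^\theta=\bigoplus_\mu N_\mu[[\hbar]]^\theta\,\widehat\otimes\, M^{\Lambda,\mu}[[\hbar]]$$
*as modules for the ordinary tensor product $V^\theta_{\sqrt\ell Q_L}\widehat\otimes K^\ell[[\hbar]]$.*

At the two excluded levels we prove less. The classical limit of $V_\hbar^\ell$ is $V^\ell(\mathfrak g)$ for every $\ell\in\mathbb C$ (Proposition 4.1). At the critical level, the Heisenberg commutant is still a flat $\hbar$-adic vertex algebra deformation of the classical one (Proposition 8.1), but we do not decide whether it is trivial.

The proof of Theorem A has two main steps. We first twist $V_\hbar^\ell$ by its own Cartan modes to obtain an ordinary $\hbar$-adic vertex algebra. We then show that this algebra has a conformal grading, which forces it to be $V^\ell(\mathfrak g)[[\hbar]]$.

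The twist is a form of Borcherds' bicharacter construction [B] and of the deformations in [JKLT]. Untwisting is used for lattice modules in [K3]. The use of an energy operator to control deformations follows an idea in [BDK].

## 2. Conventions and quoted results

Algebras and modules over $R$ are topologically free. A map between such modules is bijective if it is bijective modulo $\hbar$. **Every identity and finiteness statement is to be read modulo $\hbar^n$, for each $n$.**

A series $g(z_1\pm z_2)$ is expanded in nonnegative powers of the second variable. Two operator series are related by $\sim$ if they agree after multiplication by a power of $z_1-z_2$. We write $u(z)=Y(u,z)$ and

$$u[\lambda]=\mathrm{Res}_z\,e^{\lambda z}\,Y(u,z)=\sum_{m\ge0}u_{(m)}\lambda^m/m!.$$

A set *generates* $U$ if its image generates $U/\hbar U$. Its iterated products then span each $U/\hbar^nU$ over $R$.

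### Nonlocal vertex algebras

We follow [EK, L1, L2]. Besides the vacuum axioms, an $\hbar$-adic nonlocal vertex algebra and each of its modules $W$ satisfy the following. For all $u,v$ there is $k$ such that $(z_1-z_2)^kY(u,z_1)Y(v,z_2)$ maps $W$ into $W((z_1,z_2))$ and

$$\big((z_1-z_2)^kY(u,z_1)Y(v,z_2)\big)\big|_{z_1=z_2+z_0}=z_0^k\,Y(Y(u,z_0)v,z_2).\tag{2.1}$$

A pair $(u,v)$ is *$S$-local* if

$$Y(u,z_1)Y(v,z_2)\sim\sum_a f_a(z_2-z_1)\,Y(v_a,z_2)Y(u_a,z_1),\quad\text{where } S(z)(v\otimes u)=\sum_af_a(z)\,v_a\otimes u_a.$$

An $\hbar$-adic vertex algebra is one in which all pairs are local, that is, $S=1$. An $\hbar$-adic quantum vertex algebra is one in which all pairs are $S$-local for a unitary solution $S$ of the Yang–Baxter equation satisfying the vacuum, shift and hexagon identities. In [K2], compatibility of longer products of vertex operators is also required; this follows from $S$-locality.

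We use three standard facts [L1, §5], [L2].

**(F1)** An $S$-local set of fields on a vector space generates a nonlocal vertex algebra of fields, which is again $S$-local.

**(F2)** A nonlocal vertex algebra generated by mutually local elements is a vertex algebra (Dong's lemma).

**(F3)** If $(u,v)$ is $S$-local as above, then on every module

$$Y(u,z_1)Y(v,z_2)-\sum_af_a(z_2-z_1)Y(v_a,z_2)Y(u_a,z_1)=\sum_{m\ge0}Y(u_{(m)}v,z_2)\,\frac{\partial_{z_2}^m}{m!}\,z_1^{-1}\delta(z_2/z_1).$$

### Kong's algebras

We use the generators $x_i^\pm$ and $H_i=[r_i]_{q^\partial}^{-1}h_i$, where $[r_i]_{q^\partial}=\sinh(r_i\hbar\partial)/\sinh(\hbar\partial)$. Put

$$G_{ij}=-C_{ij}(\partial_z)\phi',\qquad g_{ij}=e^{\kappa\hbar\partial_z}\frac{\sinh(r_ia_{ij}\hbar\partial_z)}{\sinh(r_i\hbar\partial_z)}\phi,\qquad s_{ij}=\log\frac{f(z-r_ia_{ij}\hbar)}{f(z+r_ia_{ij}\hbar)}.$$

The relations of [K2, Definitions 3.7 and 3.14] become

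$$[H_i(z_1),H_j(z_2)]=G_{ij}(z_1-z_2)-G_{ij}(z_2-z_1),\tag{R1}$$

$$[H_i(z_1),x_j^\pm(z_2)]=\pm\big(g_{ij}(z_1-z_2)+g_{ij}(z_2-z_1)\big)x_j^\pm(z_2),\tag{R2}$$

$$p(z_1-z_2)\,x_i^{\epsilon}(z_1)x_j^{\epsilon'}(z_2)=p(-z_2+z_1)\,e^{\epsilon\epsilon's_{ij}(z_2-z_1)}\,x_j^{\epsilon'}(z_2)x_i^{\epsilon}(z_1),\tag{R3}$$

$$\mathrm{Sing}_z\,Y(x_i^+,z)x_i^-=\frac1{q^{r_i}-q^{-r_i}}\Big(\frac{\mathbf 1}z-\frac{\mathcal E_i}{z+2\kappa\hbar}\Big),\tag{R4}$$

$$(x_i^\pm)_{(0)}^{\,1-a_{ij}}x_j^\pm=0\qquad(i\ne j).\tag{R5}$$

In (R3), $p(z)=f(z-r_ia_{ij}\hbar)f(z)^{-\delta_{ij}}$ if $\epsilon=\epsilon'$, and $p(z)=\big(f(z)f(z+2\kappa\hbar)\big)^{\delta_{ij}}$ if $(\epsilon,\epsilon')=(+,-)$. In (R4), with $F(z)=\log(f(z)/z)$,

$$\mathcal E_i=e^{\nu_i}\exp\big((\xi_i(\partial)H_i)_{(-1)}\big)\mathbf 1,\qquad \xi_i(x)=-2e^{-\kappa\hbar x}\frac{\sinh(r_i\hbar x)}x,$$

$$\nu_i=\tfrac12\big(F(2(r_i+\kappa)\hbar)-F(2(r_i-\kappa)\hbar)\big).$$

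The displayed definitions in [K2] contain two misprints: the base of a $q$-integer in (Q2), and the sign of $(x_i^+)_1x_i^-$. Relations (R2) and (R4) are the forms used in the proofs of Lemmas 7.2 and 7.1 there.

We quote the following.

**(Ka)** $V_\hbar^\ell$ is generated by $H_i,x_i^\pm$ and is universal among $\hbar$-adic nonlocal vertex algebras with elements satisfying (R1)–(R5). It is a quantum vertex algebra, whose operator $S$ is given on generators by the exchange factors in (R1)–(R3), displayed in (5.5) below [K2, Propositions 3.8, 3.12, 3.18 and Theorem 3.19].

**(Kb)** For $\ell\in\mathbb Z_{>0}$, $L_\hbar^\ell$ is a quotient of $V^\ell_\hbar$ by a closed saturated ideal, and $L_\hbar^\ell/\hbar L_\hbar^\ell=L_\ell(\mathfrak g)$ [K1, Theorem 8.14].

**(Kc)** Modulo $\hbar$, relations (R1)–(R5) give the defining relations of $\hat{\mathfrak g}$ at level $\ell$ for the currents $\alpha_i^\vee(z),e_i^\pm(z)$ [K2, Proposition 3.1 and Remark 3.3].

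## 3. Twisting by commuting currents

Let $U$ be an $\hbar$-adic nonlocal vertex algebra. A *current* on $U$ is a series $D(\lambda)=\sum_{m\ge0}D_m\lambda^m/m!$ of $R$-linear operators such that $D_mv\to0$ for each $v$, and

$$[D(\lambda),Y(u,z)]=e^{\lambda z}\,Y(D(\lambda)u,z)\qquad(u\in U).\tag{3.1}$$

A *compatible current* on a module is a series of operators on that module with the same two properties.

Taking $u=\mathbf 1$ in (3.1) gives $D(\lambda)\mathbf 1=0$. Applying (3.1) to $\mathbf 1$ then gives $D(\lambda)\partial=(\partial+\lambda)D(\lambda)$. Linear combinations of currents with coefficients in $\mathbb C[\lambda][[\hbar]]$ are currents.

**Lemma 3.1.** *It suffices to check (3.1) for $u=\mathbf 1$ and for $u$ in a generating set.*

*Proof.* Suppose (3.1) holds for $u$ and $v$, and write $D=D(\lambda)$. Then

$$[D,Y(u,z_1)Y(v,z_2)]=e^{\lambda z_1}Y(Du,z_1)Y(v,z_2)+e^{\lambda z_2}Y(u,z_1)Y(Dv,z_2).$$

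By (2.1),

$$[D,Y(Y(u,z_0)v,z_2)]=e^{\lambda z_2}\,Y\big(e^{\lambda z_0}Y(Du,z_0)v+Y(u,z_0)Dv,\;z_2\big).$$

The first argument on the right equals $DY(u,z_0)v$. So (3.1) holds for every $u_{(m)}v$. ∎

Now let $P^i$ ($i\in I$) be currents all of whose coefficients commute. For a matrix $\eta=(\eta_{ij})$ with entries in $\hbar\mathbb C((z))[[\hbar]]$, put $\eta_{ij}^*(z)=\eta_{ji}(-z)$ and

$$T_\eta(z)=\exp\Big(\sum_{i,j}\big(P^i(\partial_z)\otimes P^j(-\partial_z)\big)\eta_{ij}(z)\Big),\qquad Y^\eta(z)=Y(z)T_\eta(z).$$

The derivatives act on $\eta_{ij}$ only. Modulo $\hbar^n$, $T_\eta(z)(u\otimes v)$ is a finite sum in $U\otimes U\otimes\mathbb C((z))$.

These operators commute with one another, in whichever tensor factors they act. They fix $\mathbf 1\otimes v$ and $v\otimes\mathbf 1$, and they satisfy $T_\eta T_{\eta'}=T_{\eta+\eta'}$ and $T_\eta^{21}(-z)=T_{\eta^*}(z)$.

**Lemma 3.2.**

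1. *$Y^\eta$ defines an $\hbar$-adic nonlocal vertex algebra $U^\eta$ with the same vacuum, derivation $\partial$ and classical limit as $U$. The $P^i$ are currents on $U^\eta$, and $(U^\eta)^{\eta'}=U^{\eta+\eta'}$. The analogous statements hold for modules with compatible commuting currents.*
2. *Let $X\subset U$ be a submodule stable under the currents. If all pairs in $X$ are $T_\sigma$-local in $U$, then they are $T_{\sigma+\eta^*-\eta}$-local in $U^\eta$.*
3. *If $U$ is an $\hbar$-adic vertex algebra, then $U^\eta$ is an $\hbar$-adic quantum vertex algebra with $S=T_{\eta^*-\eta}$.*

*Proof.* Write $T=T_\eta$. Substitute $\lambda=\pm\partial_z$ in (3.1), use Taylor's formula, and exponentiate. This gives

$$\begin{aligned}T(z_1)(1\otimes Y(z_2))&=(1\otimes Y(z_2))\,T^{12}(z_1-z_2)\,T^{13}(z_1),\\ T(z_2)(Y(z_0)\otimes1)&=(Y(z_0)\otimes1)\,T^{13}(z_2+z_0)\,T^{23}(z_2).\end{aligned}\tag{3.2}$$

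(1) Let $w$ lie in $U$ or in a module. There is a finite expansion

$$T^{12}(x)T^{13}(z_1)T^{23}(z_2)(u\otimes v\otimes w)=\sum_a\chi_a(x)\,\psi_a(z_1,z_2)\,u_a\otimes v_a\otimes w_a$$

with $\chi_a\in\mathbb C((x))$ and $\psi_a\in\mathbb C((z_1,z_2))$. Only finitely many monomials of bounded length in the $P^i_m$ act nontrivially on $u$ or $v$. Hence the triples $(\chi_a,u_a,v_a)$ can be taken from a finite set independent of $w$. By (3.2),

$$Y^\eta(u,z_1)Y^\eta(v,z_2)w=\sum_a\chi_a(z_1-z_2)\,\psi_a(z_1,z_2)\,Y(u_a,z_1)Y(v_a,z_2)w_a,\tag{3.3}$$

$$Y^\eta(Y^\eta(u,z_0)v,z_2)w=\sum_a\chi_a(z_0)\,\psi_a(z_2+z_0,z_2)\,Y(Y(u_a,z_0)v_a,z_2)w_a.$$

So (2.1) for $Y^\eta$ follows from (2.1) for the pairs $(u_a,v_a)$, after clearing the poles of the $\chi_a$. The other assertions follow from the properties of $T$ listed above, from $T\equiv1\pmod\hbar$, and from the fact that $T$ commutes with the currents.

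(2) If $u,v\in X$, then $u_a,v_a$ can be chosen in $X$. Hence (3.3) is related by $\sim$ to

$$Y(z_2)(1\otimes Y(z_1))\,T^{12}_{\sigma+\eta^*}(z_2-z_1)\,T^{13}(z_2)\,T^{23}(z_1)(v\otimes u\otimes w).$$

By (3.2), this equals $Y^\eta(z_2)(1\otimes Y^\eta(z_1))\,T^{12}_{\sigma+\eta^*-\eta}(z_2-z_1)(v\otimes u\otimes w)$.

(3) Part (2) gives $S$-locality. The Yang–Baxter equation holds because its three factors commute. Unitarity follows from $(\eta^*-\eta)^*=-(\eta^*-\eta)$. The shift condition follows from $P^i(\lambda)\partial=(\partial+\lambda)P^i(\lambda)$. The hexagon identities are (3.2), applied in $U^\eta$. ∎

Formula (1.1) is the case $P^i(\lambda)=\ell^{-1}\varpi_i[\lambda]$ and $\eta=\theta$.

## 4. The classical limit of $V^\ell_\hbar$

By (Ka) and (Kc), there is a surjection $V^\ell(\mathfrak g)\to V^\ell_\hbar/\hbar V_\hbar^\ell$.

**Proposition 4.1.** *This map is an isomorphism for every $\ell\in\mathbb C$.*

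*Proof.* We interpolate from the positive integer levels.

Choose a basis of $\mathfrak g$ consisting of iterated brackets of Chevalley generators, and read each bracket as a $(0)$-product. The PBW basis of the vacuum module then becomes a list $M_1,M_2,\dots$ of iterated products of $H_i,x_i^\pm$, independent of the level. We must show that the $M_a$ are linearly independent in $V_\hbar^\ell/\hbar V^\ell_\hbar$.

Fix $n$ and put $R_n=\mathbb C[t,\hbar]/(\hbar^n)$. Consider $\bigoplus_{k\ge1}L^k_\hbar/\hbar^nL^k_\hbar$, with $t$ acting on the $k$-th summand by $k$. The fields $H_i(z),x_i^\pm(z)$ act diagonally on this space.

Modulo $\hbar^n$, the coefficients of (R1)–(R5), and also $p^{-1}$, are polynomial in the level, and their pole orders are bounded independently of it. In (R4) this is seen after dividing the numerator formally by $\hbar$. So the $R_n$-span of the identity and the diagonal fields is $S$-local. By (F1), it generates an $R_n$-linear nonlocal vertex algebra $A_n$ of fields.

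Restriction to the summands gives homomorphisms $A_n\to L_\hbar^k/\hbar^nL^k_\hbar$, which are jointly injective. Hence (R1)–(R5) hold in $A_n$ with $t$ in place of the level. By (Kc) and the PBW theorem, the $M_a$ span $A_n/\hbar A_n$ over $\mathbb C[t]$. Since $\hbar$ is nilpotent, they span $A_n$ over $R_n$.

The spaces $L_k(\mathfrak g)$ and $V^k(\mathfrak g)$ agree in degrees at most $k$. By (Kb), any finite set of the $M_a$ is therefore independent over $\mathbb C[\hbar]/(\hbar^n)$ in $L_\hbar^k/\hbar^nL^k_\hbar$ for all large $k$. A polynomial in $t$ that vanishes at all large integers is zero. So the $M_a$ form an $R_n$-basis of $A_n$.

The natural maps $A_{n+1}\to A_n$ preserve these bases. Thus $\varprojlim A_n/(t-\ell)A_n$ is an $\hbar$-adic nonlocal vertex algebra satisfying (R1)–(R5) at level $\ell$, in which the $M_a$ are independent modulo $\hbar$. By (Ka) it receives a homomorphism from $V_\hbar^\ell$ that preserves the generators. This proves the claim. ∎

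## 5. Untwisting

Let $\ell\neq0$. The matrix $C(x)$ is then invertible over $\mathbb C[x][[\hbar]]$. On $V_\hbar^\ell$, define

$$P^i(\lambda)=\sum_j\big(C(-\lambda)^{-1}\big)_{ij}\,H_j[\lambda].\tag{5.1}$$

Put $m_j(x)=\sinh(r_j\hbar x)/\sinh(\kappa\hbar x)$. This series is even, and $g_{ij}=(C_{ij}m_j)(\partial_z)\phi$.

**Proposition 5.1.** *The $P^i$ are commuting currents, and $U=(V_\hbar^\ell)^{-\theta}$ is an $\hbar$-adic vertex algebra. For the products of $U$,*

$$H_i[\lambda]=\sum_jC^0_{ij}P^j(\lambda),\qquad H_i[\lambda]H_j=\lambda C^0_{ij}\mathbf 1,\qquad (H_i)_{(0)}x_j^\pm=\pm a_{ij}x_j^\pm.\tag{5.2}$$

*Moreover, $V^\ell_\hbar=U^\theta$ as quantum vertex algebras.*

*Proof.* **The currents.** Since $\phi-z^{-1}$ is regular,

$$\mathrm{Res}_z\,e^{\lambda z}\,b(\partial_z)\phi(z)=b(-\lambda)\qquad\big(b\in\mathbb C[x][[\hbar]]\big).\tag{5.3}$$

Apply $\mathrm{Res}_{z_1}e^{\lambda z_1}$ to (R1) and (R2). The terms in $z_2-z_1$ contain no negative powers of $z_1$ and drop out. After multiplying by $C(-\lambda)^{-1}$, we get

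$$[P^i(\lambda),H_j(z)]=\delta_{ij}\lambda e^{\lambda z},\qquad[P^i(\lambda),x_j^\pm(z)]=\pm\delta_{ij}m_j(\lambda)e^{\lambda z}x_j^\pm(z).$$

Also $P^i(\lambda)\mathbf 1=0$. Applying these commutators to $\mathbf 1$ at $z=0$ gives

$$P^i(\lambda)H_j=\delta_{ij}\lambda\mathbf 1,\qquad P^i(\lambda)x_j^\pm=\pm\delta_{ij}m_j(\lambda)x_j^\pm.\tag{5.4}$$

By Lemma 3.1, the $P^i$ are currents. The first commutator contains no negative powers of $z$. So $P^i(\lambda)$ commutes with every $H_j[\mu]$, and hence with every $P^j(\mu)$.

**Locality.** Put $\sigma=\theta^*-\theta$. Since $\phi$ is odd,

$$\sigma_{ij}=\sigma_{ji}=\frac{C_{ij}(-\partial_z)-C_{ij}(\partial_z)}{\partial_z}\,\phi .$$

It follows that

$$-\sigma''_{ij}=G_{ij}(-z)-G_{ij}(z),\qquad -m_j(\partial_z)\sigma_{ij}'=g_{ij}(z)+g_{ij}(-z),$$

$$(m_im_j)(\partial_z)\sigma_{ij}=-\frac{2\sinh(r_ia_{ij}\hbar\partial_z)}{\partial_z}\,\phi=s_{ij}.$$

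Together with (5.4), these identities give

$$\begin{aligned}
T_\sigma(z)(H_j\otimes H_i)&=H_j\otimes H_i+\big(G_{ij}(-z)-G_{ij}(z)\big)\mathbf 1\otimes\mathbf 1,\\
T_\sigma(z)(x_j^\pm\otimes H_i)&=x_j^\pm\otimes H_i\pm\big(g_{ij}(z)+g_{ij}(-z)\big)x_j^\pm\otimes\mathbf 1,\\
T_\sigma(z)(H_j\otimes x_i^\pm)&=H_j\otimes x_i^\pm\mp\big(g_{ji}(z)+g_{ji}(-z)\big)\mathbf 1\otimes x_i^\pm,\\
T_\sigma(z)(x_j^{\epsilon'}\otimes x_i^{\epsilon})&=e^{\epsilon\epsilon's_{ij}(z)}\,x_j^{\epsilon'}\otimes x_i^{\epsilon}.
\end{aligned}\tag{5.5}$$

The series $p$ in (R3) is invertible in $\mathbb C((z))[[\hbar]]$, so it can be cancelled up to $\sim$. Thus (R1)–(R3) show that all pairs in the span $X$ of $\mathbf 1,H_i,x_i^\pm$ are $T_\sigma$-local.

By (5.4), $X$ is stable under the currents. Lemma 3.2(2) with $\eta=-\theta$ shows that all pairs in $X$ are local in $U$. The set $X$ generates $U$, since twisting does not change the classical limit. By (F2), $U$ is an $\hbar$-adic vertex algebra.

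By Lemma 3.2, $U^\theta=V^\ell_\hbar$ has Yang–Baxter operator $T_\sigma$. This agrees with Kong's operator on generators by (5.5), and hence everywhere by the hexagon identities.

**The Cartan modes.** Let $w$ lie in $U$, in $V^\ell_\hbar$, or in a module with compatible commuting currents. By (5.4),

$$T_{\pm\theta}(z)(H_i\otimes w)=H_i\otimes w\pm\sum_j\mathbf 1\otimes\big(P^j(-\partial_z)w\big)\theta'_{ij}(z).$$

Since $\theta'_{ij}=(C_{ij}(\partial_z)-C^0_{ij})\phi$, formula (5.3) shows that twisting by $\pm\theta$ has the effect

$$H_i[\lambda]\ \longmapsto\ H_i[\lambda]\pm\sum_j\big(C_{ij}(-\lambda)-C_{ij}^0\big)P^j(\lambda).\tag{5.6}$$

With (5.1), this gives the first identity in (5.2). The other two follow from (5.4) and $C^0_{ij}m_j(0)=a_{ij}$. ∎

## 6. Rigidity

In this section $V=V^\ell(\mathfrak g)=\bigoplus_{d\ge0}V_d$, with $\ell\ne0$.

**Theorem 6.1.** *Let $U$ be an $\hbar$-adic vertex algebra with $U/\hbar U=V$. Suppose there are a linear lift $h\mapsto\tilde h$ of $\mathfrak h$ and lifts $x_i^\pm$ of $e_i^\pm$ such that*

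$$\tilde h[\lambda]\tilde h'=\lambda\ell(h,h')\mathbf 1,\qquad\tilde h_{(0)}x_i^\pm=\pm\alpha_i(h)x_i^\pm.$$

1. *The commutant $\mathcal K$ of $\tilde{\mathfrak h}$ is an $R$-module direct summand of $U$, and $\mathcal K/\hbar\mathcal K=\mathrm{Com}_V(\mathfrak h)$.*
2. *If $\ell\neq-h^\vee$, there is an isomorphism $\Psi:V[[\hbar]]\to U$ that reduces to the identity and satisfies $\Psi(h)\in\tilde h+\hbar R\mathbf 1$ for $h\in\mathfrak h$.*

No grading on $U$ is assumed. We need two lemmas.

**Lemma 6.2.** *Let $Z$ be an endomorphism of a topologically free module $M$, and suppose its reduction $\bar Z$ modulo $\hbar$ is diagonalizable. Put*
$$M_d=\{v\in M:(Z-d)^kv\to0\text{ as }k\to\infty\}.$$
*Then each $v\in M$ is uniquely a convergent sum of elements of the $M_d$, $d\in\mathbb C$. Each $M_d$ is a direct summand with reduction $\ker(\bar Z-d)$.*

*Proof.* Local finiteness is preserved by extensions, so $Z$ is locally finite on each $M/\hbar^nM$. Decompose these spaces into generalized eigenspaces. Taking a generalized eigenspace is an exact operation, so the decompositions are compatible and we may pass to the inverse limit. ∎

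For $\ell\neq-h^\vee$, let $\omega\in V$ be the Sugawara vector and $L_0=\omega_{(1)}$. A vector killed by $\partial$ is central, so it is killed by $L_0$. Hence $\ker\partial=\mathbb C\mathbf 1$ in $V$. Working order by order, $\ker\partial=R\mathbf 1$ in $U$. We also use skew-symmetry in the form

$$u_{(0)}v=-\sum_{j\ge0}\frac{(-\partial)^j}{j!}\,v_{(j)}u.\tag{6.1}$$

**Lemma 6.3.** *If $\ell\ne-h^\vee$, every derivation $\delta$ of $V$ equals $v_{(0)}$ for some $v\in V$.*

*Proof.* The homogeneous components of $\delta$ are derivations. Each is determined by its values on $V_1=\mathfrak g$, so only finitely many are nonzero. We may therefore assume that $\delta$ has degree $d\ge-1$.

If $d=-1$, then $\delta\mathfrak g\subset\mathbb C\mathbf 1$, so $\delta$ kills $[\mathfrak g,\mathfrak g]=\mathfrak g$. If $d=0$, then $\delta$ restricts to a derivation of $\mathfrak g$, which is inner.

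Let $d\ge1$, and put $w=\delta\omega\in V_{d+2}$. Then $w_{(0)}=[\delta,\partial]=0$ and $w_{(1)}=[\delta,L_0]=-d\,\delta$. By (6.1),

$$0=w_{(0)}\omega=(d+1)\partial w-\partial^2y$$

for some $y\in V_{d+1}$. Hence $(d+1)w=\partial y$. Since $(\partial y)_{(1)}=-y_{(0)}$, we obtain $\delta=y_{(0)}/(d(d+1))$. ∎

*Proof of Theorem 6.1.*

**Step 1: the commutant.** The algebra $U$ is generated by joint eigenvectors of the derivations $\tilde h_{(0)}$. So it is the completed direct sum of charge spaces $U^\mu$, $\mu\in Q$, which reduce to the $\mathfrak h$-weight spaces of $V$.

Choose a basis of $\mathfrak h$ that is orthonormal for $\ell(\cdot,\cdot)$, and let $b^a\in U$ be its lifts. Put

$$N=\sum_a\sum_{j\ge1}\frac1j\,b^a_{(-j)}b^a_{(j)}.$$

The Heisenberg relations give

$$[N,b^a_{(j)}]=-b^a_{(j)}\quad(j\ge1),\qquad[\partial,N]=-\sum_ab^a_{(-1)}b^a_{(0)}.$$

In particular, $N$ commutes with $\partial$ on $U^0$.

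As a Heisenberg module, $V$ is a direct sum of Fock modules [FLM, Theorem 1.7.3]. So $N$ is diagonalizable modulo $\hbar$, with nonnegative integer eigenvalues. Apply Lemma 6.2 to $N$ on $U^0$. Each $b^a_{(j)}$ with $j\geq1$ maps the generalized $0$-eigenspace into the generalized $(-1)$-eigenspace, which is zero. Hence the generalized $0$-eigenspace is exactly $\mathcal K$.

This proves (1). It also gives a $\partial$-stable decomposition $U^0=\mathcal K\oplus U'$, with $N$ zero on $\mathcal K$ and invertible on $U'$. From now on, $\ell\ne-h^\vee$.

**Step 2: $\partial$ is inner.** Let $\tilde\omega$ be a lift of $\omega$. Suppose that $\partial-\tilde\omega_{(0)}=\hbar^n\delta$, which holds for $n=1$. Then $\delta$ is a derivation of $U$. By Lemma 6.3, $\delta\equiv v_{(0)}\pmod\hbar$ for some $v\in U$. Replacing $\tilde\omega$ by $\tilde\omega+\hbar^nv$ raises $n$ by one.

In the limit we obtain a lift with $\tilde\omega_{(0)}=\partial$. Since $\partial$ preserves charge, we may replace $\tilde\omega$ by its component in $U^0$.

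**Step 3: adapting the lift to $\tilde{\mathfrak h}$.** Put $\omega_{\mathfrak h}=\frac12\sum_ab^a_{(-1)}b^a$, so that $(\omega_{\mathfrak h})_{(0)}b^a=\partial b^a$ and $(\omega_{\mathfrak h})_{(1)}b^a=b^a$. Let $w=\tilde\omega-\omega_{\mathfrak h}\in U^0$. Then $w_{(0)}b^a=0$. By (6.1), the element

$$\gamma_a=\sum_{j\ge1}\frac{(-\partial)^{j-1}}{j!}\,b^a_{(j)}w$$

is killed by $\partial$. Hence $\gamma_a\in R\mathbf 1$.

For $u\in U^0$ and $j\ge1$, we have $\partial(b^a_{(-j)}u)=j\,b^a_{(-j-1)}u+b^a_{(-j)}\partial u$. By induction,

$$b^a_{(-j)}u\equiv b^a_{(-1)}\frac{(-\partial)^{j-1}}{(j-1)!}\,u\pmod{\partial U^0}.$$

Apply this with $u=b^a_{(j)}w$ and sum over $a$ and $j$. The sums converge because $b^a_{(j)}w\to0$. We obtain

$$Nw=\beta+\partial y,\qquad\beta=\sum_ab^a_{(-1)}\gamma_a\in R\tilde{\mathfrak h},\qquad y\in U^0.$$

Write $w=w_0+w'$ and $y=y_0+y'$ according to $U^0=\mathcal K\oplus U'$. Since $N\beta=\beta$, it follows that $w'=\beta+\partial N^{-1}y'$. Define

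$$\omega'=\tilde\omega-\partial N^{-1}y'=\omega_{\mathfrak h}+w_0+\beta.$$

The reduction of $w$ commutes with $\mathfrak h$, so $w'$ and $\beta$ vanish modulo $\hbar$. Therefore $\omega'\in U^0$ lifts $\omega$, and

$$\omega'_{(0)}=\partial,\qquad\omega'_{(1)}\tilde h=\tilde h+\beta_{(1)}\tilde h\in\tilde h+\hbar R\mathbf 1.$$

**Step 4: a grading.** Put $\Delta=\omega'_{(1)}$. This operator reduces to $L_0$, preserves charge and kills $\mathbf 1$. The commutator formula gives

$$[\Delta,u_{(n)}]=(\Delta u)_{(n)}-(n+1)u_{(n)}.$$

Let $U_d$ be the generalized eigenspaces of $\Delta$ given by Lemma 6.2. The displayed identity shows that $(U_d)_{(n)}U_{d'}\subset U_{d+d'-n-1}$. Moreover, $U_d=0$ for $d<0$, $U_0=R\mathbf 1$, and $U_1$ reduces to $\mathfrak g$.

Consequently $U_1$ is a Lie algebra over $R$ under $[u,v]=u_{(0)}v$. It has an invariant symmetric form defined by $u_{(1)}v=\langle u,v\rangle\mathbf 1$, and $u_{(n)}v=0$ for $u,v\in U_1$ and $n\ge2$. Each charge space $U_1^\mu$ is free of rank $\dim\mathfrak g_\mu$.

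Put $\iota(h)=\Delta\tilde h\in\tilde h+\hbar R\mathbf 1$. Then $\Delta\iota(h)=\iota(h)$, so $U_1^0=R\,\iota(\mathfrak h)$. Also $\langle\iota(h),\iota(h')\rangle=\ell(h,h')$.

**Step 5: the affine currents.** Lift $e_i^\pm$ to $E_i^\pm\in U_1^{\pm\alpha_i}$. Rescale $E_i^-$ by an element of $1+\hbar R$ so that $\langle E_i^+,E_i^-\rangle=\ell(e_i^+,e_i^-)$. By invariance,

$$\langle\iota(h),[E_i^+,E_i^-]\rangle=\alpha_i(h)\,\ell(e_i^+,e_i^-)=\langle\iota(h),\iota(\alpha_i^\vee)\rangle .$$

The form is nondegenerate on $U_1^0$, so $[E_i^+,E_i^-]=\iota(\alpha_i^\vee)$. For $i\neq j$, the elements $[E_i^+,E_j^-]$ and $(\mathrm{ad}\,E_i^\pm)^{1-a_{ij}}E_j^\pm$ vanish, because their charges are not weights of $\mathfrak g$.

By Serre's theorem, $\iota$ extends to a Lie algebra homomorphism $\mathfrak g\to U_1$ lifting the identity. The pullback of $\langle\cdot,\cdot\rangle$ is invariant and equals $\ell(\cdot,\cdot)$ on $\mathfrak h$. Since $\mathfrak g$ is simple, it equals $\ell(\cdot,\cdot)$ on all of $\mathfrak g$.

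The universal property of $V^\ell(\mathfrak g)$, applied to each $U/\hbar^nU$, now gives a homomorphism $\Psi:V[[\hbar]]\to U$. It is the identity modulo $\hbar$, so it is an isomorphism. ∎

## 7. Proof of Theorem A

Let $V=V^\ell(\mathfrak g)$, and let $\varepsilon:V[[\hbar]]\to R$ take the coefficient of $\mathbf 1$ with respect to the conformal grading.

**The isomorphism.** By Propositions 4.1 and 5.1, $U=(V_\hbar^\ell)^{-\theta}$ satisfies the hypotheses of Theorem 6.1, with $H_i$ lifting $\alpha_i^\vee$. Put $\Phi=\Psi^{-1}$. Then $\Phi(H_i)=\alpha_i^\vee+c_i\mathbf 1$ for some $c_i\in\hbar R$.

Since $\mathbf 1[\lambda]=0$, equation (5.2) shows that $\Phi$ carries $P^i(\lambda)$ to $\ell^{-1}\varpi_i[\lambda]$. So $\Phi$ intertwines the twists and their Yang–Baxter operators. It is therefore an isomorphism of quantum vertex algebras $V_\hbar^\ell=U^\theta\to V^\theta$. We identify the two sides by $\Phi$.

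**The constants $c_i$ vanish.** We compute $\varepsilon(\mathcal E_i)$ in two ways. Put $\Gamma=C_{ii}-C_{ii}^0$. Since $\phi=z^{-1}+F'$, the regular part of $\theta_{ii}$ is $\Gamma(\partial_z)F$. Put $\rho=(m_i^2\Gamma)(\partial_z)F$.

First, (5.4) gives

$$Y^\theta(x_i^+,z)x_i^-=\exp\big(-m_i(\partial_z)^2\theta_{ii}\big)\,Y(x_i^+,z)x_i^- .$$

The vectors $x_i^\pm$ have nonzero charge, so they have no component of degree $0$. Hence $\varepsilon(Y(x_i^+,z)x_i^-)$ involves only the powers $z^{-j}$ with $j\ge2$. The same is then true of $e^{\rho(z)}\varepsilon(Y^\theta(x_i^+,z)x_i^-)$, so this series has zero residue. By (R4),

$$\log\varepsilon(\mathcal E_i)=\rho(0)-\rho(-2\kappa\hbar).\tag{7.1}$$

Second, put $y=\xi_i(\partial)H_i$, so that $P^j(\lambda)y=\delta_{ij}\lambda\xi_i(\lambda)\mathbf 1$. The constant term of $Y^\theta(y,z)$ has the form $\xi_i(0)c_i+X_-+X_+$. Here $X_-$ is a combination of negative modes of $\alpha_i^\vee$, and $X_+$, which comes from the twist, is a combination of nonnegative modes of $\mathfrak h$. The commutator $[X_+,X_-]$ is the constant term of

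$$-\partial_z^2\,\xi_i(\partial_z)\,\xi_i(-\partial_z)\,\theta_{ii}=-4\sinh^2(r_i\hbar\partial_z)\,\theta_{ii}.$$

Since $e^{X_-+X_+}\mathbf 1=e^{[X_+,X_-]/2}e^{X_-}\mathbf 1$, we obtain

$$\log\varepsilon(\mathcal E_i)=\nu_i+\xi_i(0)c_i-2\big(\sinh^2(r_i\hbar\partial_z)\,\Gamma(\partial_z)F\big)(0).\tag{7.2}$$

Comparing (7.1) and (7.2) gives $\nu_i+\xi_i(0)c_i=\big((\Xi\Gamma)(\partial_z)F\big)(0)$, where

$$\Xi(x)=(1-e^{-2\kappa\hbar x})\,m_i(x)^2+2\sinh^2(r_i\hbar x)=2\sinh^2(r_i\hbar x)\coth(\kappa\hbar x).$$

Since $F$ is even, only the even part of $\Xi\Gamma$ contributes. The series $\Xi$ is odd, so this is the even part of $\Xi C_{ii}$, namely

$$\sinh(2r_i\hbar x)\sinh(2\kappa\hbar x)=\tfrac12\big(\cosh(2(r_i+\kappa)\hbar x)-\cosh(2(r_i-\kappa)\hbar x)\big).$$

Its contribution is exactly $\nu_i$. Since $\xi_i(0)=-2r_i\hbar\ne0$, we conclude that $c_i=0$. This proves (1).

**Ideals.** A closed two-sided ideal of $V^\theta$ or of $V[[\hbar]]$ is stable under the currents, by (5.1) or (5.2) respectively. It is therefore also an ideal for the other structure.

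Let $\mathcal I$ be a proper closed saturated ideal, and let $J$ be the maximal ideal of $V$. Since $\mathcal I$ is closed and $L_0$-stable, it contains $\varepsilon(u)\mathbf 1$ for each $u\in\mathcal I$. Since it is proper and saturated, $\varepsilon(\mathcal I)=0$.

If $u=\sum_nu_n\hbar^n\in\mathcal I$, then $\varepsilon(Xu_n)=0$ for every $n$ and every $X$ in the enveloping algebra of $\hat{\mathfrak g}$. So each $u_n$ generates a proper ideal of $V$ and lies in $J$. Thus $J[[\hbar]]$ is the largest proper closed saturated ideal, and the quotient is $L_\ell(\mathfrak g)^\theta$.

For $\ell\in\mathbb Z_{>0}$, it follows from (Kb) that Kong's $L_\hbar^\ell$ surjects onto this quotient, and that the surjection is bijective modulo $\hbar$. So it is an isomorphism. This proves (2). ∎

## 8. Commutants and modules

Let $\mathcal V=U^\theta$ be either $V^\ell_\hbar$ with $\ell\neq0$, or $L^\ell_\hbar$ with $\ell\ne0,-h^\vee$. Let $\mathcal K$ be the joint kernel of the currents $P^i$. We make two observations.

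**(a)** If a vector commutes with all $H_i$, in $U$ or in $\mathcal V$, then it is killed by the corresponding operators $H_i[\lambda]$. By (5.2) or (5.1), it lies in $\mathcal K$.

**(b)** If $v\in\mathcal K$, then every $T_\eta$ fixes $v\otimes u$ and $u\otimes v$. Hence $Y^\theta(v,z)=Y(v,z)$, and $v$ is local with every $u$ in both structures. By (F3), in either structure $v$ commutes with $u$ exactly when $Y(v,z)u$ has no pole. So $v$ commutes with $u$ in $\mathcal V$ if and only if it does so in $U$.

By (5.2), $\mathcal K$ is the commutant of the $H_i$ in $U$. By (a) and (b), it is also the commutant in $\mathcal V$ of the $H_i$, or equivalently of the $h_i$. Theorem 6.1(1) now gives the following statement, which includes the critical level.

**Proposition 8.1.** *For every $\ell\ne0$, the commutant of the $h_i$ in $V_\hbar^\ell$ is an $\hbar$-adic vertex algebra on which $S$ acts trivially. Its classical limit is $\mathrm{Com}_{V^\ell(\mathfrak g)}(\mathfrak h)$.* ∎

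**Proof of Theorem B.** Here $U=V[[\hbar]]$, so $\mathcal K=\mathrm{Com}_V(\mathfrak h)[[\hbar]]$. Together with (b), this proves (1).

For (2), note that $A[[\hbar]]$ and $A''[[\hbar]]$ are stable under the currents, so they are quantum vertex subalgebras of $\mathcal V$. By (a), the commutant of $A[[\hbar]]$ lies in $\mathcal K$ in both structures. By (b), the two commutants coincide, so both equal $A'[[\hbar]]$. Since $A'[[\hbar]]\subset\mathcal K$, observation (b) also shows that its commutant is $A''[[\hbar]]$ in both structures. ∎

**Proof of Theorem C.** (1) Let $W$ be a $\mathcal V$-module, and define $P^i(\lambda)$ on $W$ by (5.1). For $u\in\mathcal V$, formula (5.4) shows that

$$S(z)(u\otimes H_i)=u\otimes H_i+\sum_af_a(z)\,u_a\otimes\mathbf 1$$

for some $f_a$ and $u_a$. Apply $\mathrm{Res}_{z_1}e^{\lambda z_1}$ to (F3) for the pair $(H_i,u)$. The terms $f_a(z_2-z_1)Y(u_a,z_2)$ drop out, leaving

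$$[H_i[\lambda],Y(u,z)]=e^{\lambda z}\,Y(H_i[\lambda]u,z)\quad\text{on }W.$$

So the $P^i$ are compatible currents on $W$. Taking $u=H_j$ shows that they commute, as in Section 5. By Lemma 3.2, $W^{-\theta}$ is a $V[[\hbar]]$-module. By (5.6), the operators $\ell^{-1}\varpi_i[\lambda]$ on $W^{-\theta}$ are exactly these $P^i(\lambda)$.

Conversely, start from a $V[[\hbar]]$-module $W$. By (5.6), formula (5.1) on $W^\theta$ returns the currents $\ell^{-1}\varpi_i[\lambda]$ of $W$. Hence the two constructions are mutually inverse. A homomorphism for either structure commutes with the currents, so it is also a homomorphism for the other.

(2) Let $A$ be $L_\ell(\mathfrak g)$ or $K^\ell$. Every weak $A$-module is a direct sum of irreducible ordinary modules. For $L_\ell(\mathfrak g)$ this is [DLM], and the irreducible modules are the $L(\Lambda)$. For $K^\ell$ it follows from [ABD], because $K^\ell$ is rational, $C_2$-cofinite and of CFT type ([DR]; see [DKR, Theorem 5.3]).

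Let $W$ be an $A[[\hbar]]$-module, and put $M=W/\hbar W$. Each $W/\hbar^nW$ is a weak $A$-module, so each surjection $W/\hbar^{n+1}W\to W/\hbar^nW$ splits over $A$. Composing the splittings gives an $A$-linear section $M\to W$. Its continuous $R$-linear extension $M[[\hbar]]\to W$ is bijective modulo $\hbar$, hence is an isomorphism.

Now apply (1) and Theorem B(1). The module $M$ is unique up to isomorphism because it is the classical limit.

(3) On $V_{\sqrt\ell Q_L}\otimes K^\ell$ and on each $N_\mu\otimes M^{\Lambda,\mu}$, the modes of $\mathfrak h$ act only on the first tensor factor. The twist (1.1) therefore changes only that factor. ∎
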